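\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,fullpage}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{prop}[lemma]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[lemma]{Definition}
\newtheorem{remark}[lemma]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\TV}{\mathrm{TV}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\osc}{\operatorname{osc}}
\newcommand{\dd}{\mathsf{d}}
\newcommand{\tmix}{\tau_{\mathrm{mix}}}
\newcommand{\trel}{\tau_{\mathrm{rel}}}

\begin{document}

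\title[Sharp mixing for a constrained Ising process]{Sharp Mixing Times and the Limit Profile for a Constrained Ising Process at Low Density}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We consider the FA1f kinetically constrained Ising process on a graph with $n$ vertices, at density $c/n$. Pillai and Smith conjectured that its mixing time on the torus $\Z_L^d$ has order $n^3\log n$ for $d=2$ and $n^3$ for $d\ge3$. We prove the conjecture and find the leading constant. On this time scale the distance to equilibrium converges to that of an explicit birth-and-death chain, and there is no cutoff. On every connected graph of bounded degree, the uniform mixing time is at most a constant times $n^2$ times the maximal hitting time of simple random walk, and this is the correct order whenever the graph is vertex-transitive. The limit profile is the same for all transitive graphs of bounded degree whose relaxation time is negligible compared with their hitting time.
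\end{abstract}

\section{Introduction}

Kinetically constrained Ising processes (KCIPs) were proposed by Fredrickson and Andersen \cite{FA} as models of glassy dynamics. The subject of this paper is the one-spin facilitated model, FA1f, in the regime where the equilibrium state has a bounded number of particles. The question of its mixing time in this regime goes back to Aldous \cite{Ald}. Pillai and Smith \cite{PS17,PS19} answered it on tori up to logarithmic factors and conjectured the exact order. We prove their conjecture, and then determine the mixing time up to a factor $1+o(1)$.

Let $G=(V,E)$ be a connected simple graph with $n\ge2$ vertices and maximal degree $\Delta$. Fix $0<c<\infty$, set
\[ p=c/n, \]
and assume $p\le1/2$. A configuration is a nonempty set $A\subset V$ of occupied vertices, and $\Omega$ is the set of all configurations. One step of the KCIP begins with the choice of a uniform vertex $v$. If $v$ has an occupied neighbour, it is made occupied with probability $p$ and vacant with probability $1-p$. Otherwise nothing happens. The kernel $P$ of this chain is reversible for $\mu$, the Bernoulli$(p)$ product measure conditioned on $\Omega$. Put
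\[ \dd(m)=\max_{A\in\Omega}\|P^m(A,\cdot)-\mu\|_{\TV},\qquad \tau(\epsilon)=\min\{m:\dd(m)<\epsilon\},\qquad \tmix=\tau(1/4). \]
We write $\trel$ for the inverse spectral gap of $P$. The \emph{uniform mixing time} $\tau_\infty\ge\tmix$ is the first $m$ for which $|P^m(A,B)/\mu(B)-1|<1/4$ for all $A,B\in\Omega$.

The limiting object is the continuous-time chain on $\{1,2,\dots\}$ with jumps
\begin{equation}\label{eq:bd}
k\to k+1\ \text{ at rate }\ \frac{ck}2,\qquad\qquad k\to k-1\ \text{ at rate }\ \binom k2 .
\end{equation}
It is reversible for $\varpi(k)=c^k/(k!\,(e^c-1))$. Let $K_t$ be its semigroup and $\alpha_c$ its spectral gap, and define
\[ \Phi_c(t)=\sup_{k\ge1}\|K_t(k,\cdot)-\varpi\|_{\TV}. \]
We will see that $\Phi_c$ is a continuous, strictly decreasing bijection from $(0,\infty)$ to $(0,1)$.

For $d\ge3$, give conductance $2/3$ to the edges of $\Z^d$ joining $\{|u|_1=1\}$ to $\{|u|_1=2\}$, and conductance $1$ to all other edges. Let $\kappa_d\in(0,\infty)$ be the effective conductance from $\{|u|_1\le1\}$ to infinity in this network. Our main result is the following.

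\begin{thm}[Mixing on the Torus]\label{thm:torus}
Fix $0<c<\infty$ and $d\ge2$. Let $G=\Z_L^d$, $n=L^d$ and
\[ S_n=\frac{n^3\log n}{4\pi c}\quad\text{if }d=2,\qquad\qquad S_n=\frac{n^3}{c\,\kappa_d}\quad\text{if }d\ge3 . \]
Then for all $t>0$ and $0<\epsilon<1$, as $L\to\infty$,
\begin{equation}\label{eq:main}
\dd(\lfloor tS_n\rfloor)\to\Phi_c(t),\qquad \frac{\tau(\epsilon)}{S_n}\to\Phi_c^{-1}(\epsilon),\qquad \frac{\trel}{S_n}\to\frac1{\alpha_c}.
\end{equation}
Moreover $\tau_\infty\asymp S_n$. For $d=1$, each of $\trel$, $\tmix$ and $\tau_\infty$ has order $n^4$.
\end{thm}

In particular there is no cutoff. Theorem \ref{thm:torus} follows from two results on more general graphs. Let $R(x,y)$ be the effective resistance in $G$ with unit conductances, and set
\[ R_*=\max_{x,y}R(x,y),\qquad H=nR_* . \]
By the commute time identity, $H$ is comparable to the maximal hitting time of simple random walk when $\Delta$ is bounded.

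\begin{thm}[Mixing on General Graphs]\label{thm:general}
There is a constant $C=C(c)$ such that, on every connected graph,
\[ \tau_\infty\le C\,\Delta\, n^2H . \]
If $G$ is vertex-transitive and $n\ge n_0(c,\Delta)$, then $\trel$, $\tmix$ and $\tau_\infty$ all lie between $n^2H/C'$ and $C'n^2H$, where $C'=C'(c,\Delta)$.
\end{thm}

Let $\omega$ be the spectral gap of the random walk on $G$ that crosses each edge at rate $1$.

\begin{thm}[Limit Profile on Transitive Graphs]\label{thm:profile}
Consider a sequence of connected vertex-transitive graphs of bounded degree with $n\to\infty$ and $\omega H\to\infty$. Then \eqref{eq:main} holds with $S_n=n^2/(c\gamma)$, where $\gamma\asymp1/H$ is the two-particle constant of Definition \ref{def:gamma}.
\end{thm}

\begin{remark}
We do not identify the order of $\tmix$ on arbitrary non-transitive graphs, or the limit profile on the cycle. The regime $np\to\infty$ is not treated.
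\end{remark}

\subsection{Related Work}

All bounds quoted here are converted to discrete time. Pillai and Smith proved $n^3\lesssim\tmix\lesssim n^3\log n$ for $d\ge3$ in \cite{PS17}, and $n^3\lesssim\tmix\lesssim n^3\log^{14}n$ for $d=2$ in \cite{PS19}, where the conjecture is stated. Hartarsky, Martinelli and Toninelli \cite{HMT} compared the KCIP with a coalescing and branching exclusion process. Through a logarithmic Sobolev inequality they bounded the $L^2$ mixing time by $O(n^4\log^2n)$, $O(n^3\log^3n)$ and $O(n^3\log^2n)$ for $d=1$, $d=2$ and $d\ge3$ respectively. Shapira \cite{Sha} bounded $\trel$ from below by a meeting time, which gives $\tmix\gtrsim n^3\log n$ for $d=2$. Thus the order of $\trel$ on tori was known, while for $\tmix$ the best bounds that we know of left a factor $\log^2n$ for $d=2$ and a factor $\log n$ for $d\ge3$. See \cite{HT} for a survey.

Theorems \ref{thm:general} and \ref{thm:profile} have analogues for coalescing random walks. There, the hitting time bound is due to Oliveira \cite{Ol12}. Convergence to Kingman's coalescent was proved on tori by Cox \cite{Cox} (see also \cite{BCL}), and on transitive graphs with $\omega H\to\infty$ by Oliveira \cite{Ol13} and Hermon \cite{Her}. We do not use these results. The chain \eqref{eq:bd} counts the lineages in the ancestral selection graph of Krone and Neuhauser \cite{KN}.

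Several of our tools are borrowed. The idea of viewing $f(A\cup\{x\})$ as a function of $x$ and applying resistance bounds to it comes from \cite{HMT}, and Lemmas \ref{lem:compare} and \ref{lem:poincare} are versions of estimates proved there. The test function \eqref{eq:shapira} is adapted from \cite{Sha}, and \eqref{eq:F} extends it. Our use of a Hardy inequality is in the spirit of Dyson's lemma for the dilute Bose gas \cite{Dys,LY}. Passing from entropy or Nash inequalities to heat kernel bounds is classical \cite{DS,GMT}.

\subsection{General Notation}

We write $x\sim y$ for adjacency, $A+x=A\cup\{x\}$, $A-x=A\setminus\{x\}$ and $N(A)=|A|$. For $B\subset V$, let $B^*$ be the set of points of $B$ that have a neighbour in $B$. Set
\[ \lambda=\frac p{1-p}\le1,\qquad \theta=\lambda n\in[c,2c],\qquad Z=(1+\lambda)^n-1\in[c,e^{2c}],\qquad w(A)=\frac{\lambda^{|A|}}Z . \]
Then $\mu=w$ on $\Omega$, and $w(\emptyset)=1/Z$. Norms of functions on $\Omega$ are taken in $L^q(\mu)$.

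We mostly work in continuous time, with generator $\cL=n(P-I)$. Writing $\nabla_zf(B)=f(B)-f(B-z)$, its Dirichlet form is
\begin{equation}\label{eq:form}
\cE(f,h)=-\mu(f\cL h)=(1-p)\sum_{B\in\Omega}\mu(B)\sum_{z\in B^*}\nabla_zf(B)\,\nabla_zh(B).
\end{equation}
We abbreviate $\cE(f)=\cE(f,f)$, and similarly for other forms. For $g:V\to\R$ put
\[ \Lambda g(x)=\sum_{y\sim x}(g(x)-g(y)),\qquad \cD(g)=\sum_{\{x,y\}\in E}(g(x)-g(y))^2 . \]
We use standard facts about electrical networks \cite{LP}, in particular
\begin{equation}\label{eq:res}
(g(x)-g(y))^2\le R_*\,\cD(g).
\end{equation}
The letter $C$ denotes a constant that may change from line to line. In Sections \ref{sec:high} and \ref{sec:mod} it depends only on $c$. Afterwards it may also depend on $\Delta$ and on a fixed integer $k$.

\section{A Roadmap for the Proof}

The logarithmic losses in earlier upper bounds reflect the use of a single rate of decay for all stages of the evolution. In fact $k$ particles should coalesce at a rate at least of order $pk^2/H$, and the reciprocals of these rates are summable. We express this through functional inequalities, so that no coupling of the KCIP is needed.

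\begin{itemize}
\item[\textbf{Step 1.}] A Hardy inequality for random walk shows that, for $\|f\|_2=1$, the second moment of $N$ under $f^2\mu$ is at most $C(1+\Delta Hp^{-1}\cE(f))$. See Proposition \ref{prop:number} and Lemma \ref{lem:compare}.
\item[\textbf{Step 2.}] We deduce that the entropy of $f^2$ is at most a \emph{sublinear} power of the same quantity. Hence, from any initial state, the density of the process is bounded after time $\Delta H/p$. See Proposition \ref{prop:heat}.
\item[\textbf{Step 3.}] A variational problem for two particles gives the exact time scale $T=1/(p\gamma)$ and the matching lower bound. See Proposition \ref{prop:two}.
\item[\textbf{Step 4.}] From its minimizer we build functions close to $\mathbf 1_{N\ge k}$ on which $T\cL$ acts, in a weak sense, like the generator of \eqref{eq:bd}. This identifies the evolution of any bounded initial density. See Propositions \ref{prop:limit} and \ref{prop:test}.
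\end{itemize}
Step 2 allows us to apply Step 4 to arbitrary initial states. The pieces are assembled in Section \ref{sec:proofs}.

\section{Mixing at High Density: A Bound on the Number of Particles}\label{sec:high}

For $f:\Omega\to\R$ and any $A\subset V$, including the empty set, define $f_A:V\to\R$ by $f_A(x)=f(A+x)$. Let
\[ \cS(f)=\lambda\sum_{A\subset V}w(A)\,\cD(f_A). \]
The main estimate of this section is:

\begin{prop}[Second Moment of $N$]\label{prop:number}
For every $f:\Omega\to\R$,
\[ \mu(N^2f^2)\le16H\,\cS(f)+(2+64\theta^2)\,\mu(f^2). \]
\end{prop}

We first relate $\cS$ to the Dirichlet form of the KCIP.

\begin{lemma}[Comparison of Forms]\label{lem:compare}
$\cS(f)\le4\Delta p^{-1}\cE(f)$.
\end{lemma}

\begin{proof}
For an edge $\{x,y\}$, compare both $f(A+x)$ and $f(A+y)$ with $f(A+x+y)$. This gives
\[ \cS(f)\le2\lambda\sum_{(x,y):\,x\sim y}\ \sum_{A\subset V}w(A)\big(f(A+x+y)-f(A+x)\big)^2 . \]
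A set $A'\ni x$ equals $A+x$ for two sets $A$, and $\lambda(w(A')+w(A'-x))=(1+\lambda)\mu(A')\le2\mu(A')$. Each $y$ has at most $\Delta$ neighbours in $A'$. Therefore
\[ \cS(f)\le4\Delta\sum_{A'\in\Omega}\mu(A')\sum_{\substack{y\notin A'\\ y\text{ has a neighbour in }A'}}\big(f(A'+y)-f(A')\big)^2 . \]
Since $(1-p)\mu(A'+y)=p\mu(A')$, the double sum equals $\cE(f)/p$.
\end{proof}

For nonempty $A$, let $u_A(x)$ be the expected hitting time of $A$ for the walk started at $x$ that crosses each edge at rate $1$.

\begin{lemma}[Hitting Times]\label{lem:hardy}
\textup{(a)} If $|B|\ge2$, then $\sum_{x\in B}u_{B-x}(x)\le H$.

\textup{(b)} If $g$ vanishes on $A\neq\emptyset$, then $\sum_{x\notin A}g(x)^2/u_A(x)\le\cD(g)$.
\end{lemma}

\begin{proof}
(a) Let $v_x(y)$ be the probability that the walk from $y$ first enters $B$ at $x$. Let $\Gamma_x$ be the Green function of the walk killed on $B-x$. It is symmetric, and $\Gamma_x(y,x)=v_x(y)\Gamma_x(x,x)$. Also $\Gamma_x(x,x)$ is the resistance between $x$ and $B-x$, so it is at most $R_*$. Hence
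\[ u_{B-x}(x)=\sum_y\Gamma_x(x,y)\le R_*\sum_yv_x(y). \]
Sum over $x\in B$ and use $\sum_{x\in B}v_x(y)=1$.

(b) Let $u=u_A$, and let $j=g^2/u$ off $A$ and $j=0$ on $A$. Since $\Lambda u=1$ off $A$,
\[ \sum_xj(x)=\sum_xj(x)\Lambda u(x)=\sum_{\{x,y\}\in E}(j(x)-j(y))(u(x)-u(y)). \]
If $x$ or $y$ lies in $A$, the summand equals $(g(x)-g(y))^2$. Otherwise it is at most $(g(x)-g(y))^2$, because $(a^2/s-b^2/t)(s-t)\le(a-b)^2$ for $s,t>0$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:number}]
Let $|B|\ge2$. By Lemma \ref{lem:hardy}(a), at least half of the points $x\in B$ satisfy $u_{B-x}(x)\le2H/|B|$. For such $x$,
\[ 2|B|f(B)^2\le4|B|f(B-x)^2+8H\,\frac{(f(B)-f(B-x))^2}{u_{B-x}(x)} . \]
Summing over these points shows that $|B|^2f(B)^2$ is at most the sum of the right side over all $x\in B$. Multiply by $\mu(B)$, sum over $B$, and substitute $A=B-x$:
\[ \mu(N^2f^2\mathbf 1_{N\ge2})\le\lambda\sum_{A\in\Omega}\mu(A)\sum_{x\notin A}\Big(4(|A|+1)f(A)^2+8H\,\frac{(f_A(x)-f(A))^2}{u_A(x)}\Big). \]
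The function $f_A-f(A)$ vanishes on $A$, so Lemma \ref{lem:hardy}(b) applies to it. We obtain
\[ \mu(N^2f^2)\le\mu(f^2)+8\theta\,\mu(Nf^2)+8H\cS(f). \]
The inequality $8\theta N\le N^2/2+32\theta^2$ finishes the proof.
\end{proof}

\section{Mixing at Moderate Density: Heat Kernel Bounds}\label{sec:mod}

Set $T_0=\Delta H/p$ and $h^A_t(B)=e^{t\cL}(A,B)/\mu(B)$. The goal of this section is:

\begin{prop}[Heat Kernel Bound]\label{prop:heat}
The spectral gap of $\cL$ is at least $1/(4T_0)$. For all $A\in\Omega$ and $t>0$,
\[ \|h_t^A\|_2^2\le\|h^A_t\|_\infty\le\exp\big(C(1+T_0^2/t^2)\big). \]
\end{prop}

\subsection{Two Functional Inequalities}

\begin{lemma}[Poincar\'e Inequality]\label{lem:poincare}
$\Var_\mu(f)\le H\cS(f)$.
\end{lemma}

\begin{proof}
Fix $o\in V$ and set $f(\emptyset)=f(\{o\})$. The Bernoulli$(p)$ product measure is $\mu_0=\frac Z{Z+1}w$. By the Efron--Stein inequality for $\mu_0$,
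\[ \Var_\mu(f)\le\frac{Z+1}Z\Var_{\mu_0}(f)\le p\sum_{A\subset V}w(A)\sum_{x\notin A}(f_A(x)-f(A))^2 . \]
For every $A$, the number $f(A)$ is a value of $f_A$. By \eqref{eq:res}, the inner sum is at most $H\cD(f_A)$. Finally, $p\le\lambda$.
\end{proof}

\begin{lemma}[Sublinear Entropy Bound]\label{lem:entropy}
If $\mu(f^2)=1$, then
\[ \mu(f^2\log f^2)\le C\big(1+H\cS(f)\big)^{2/3}. \]
\end{lemma}

\begin{proof}
Let $\nu=f^2\mu$ and $J=1+H\cS(f)$. By Proposition \ref{prop:number}, $\nu(N^2)\le CJ$.

For each $k$ with $\nu(N=k)>0$, sample from $\nu(\cdot\mid N=k)$ and list the particles in uniformly random order as $(X_1,\dots,X_k)$. Let $\nu_k$ be the law of this vector. For $B=\{x_1,\dots,x_k\}$ we have $\nu(B)\le k!\,\nu_k(x_1,\dots,x_k)$, so
\[ f(B)^2\le Z\,k!\,\theta^{-k}\cdot n^k\nu_k(x_1,\dots,x_k). \]
Writing $\mathsf h$ for Shannon entropy, we get
\begin{equation}\label{eq:entsplit}
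\nu(\log f^2)\le\nu\big(\log(Z\,N!\,\theta^{-N})\big)+\sum_k\nu(N=k)\big(k\log n-\mathsf h(\nu_k)\big).
\end{equation}
The first term is at most $C\nu(N^{4/3})\le CJ^{2/3}$.

For the second term, the chain rule and exchangeability give
\[ \mathsf h(\nu_k)\ge k\,\mathsf h(X_k\mid X_1,\dots,X_{k-1}). \]
Let $s_A=\sum_{x\notin A}f_A(x)^2$. Given $X_1,\dots,X_{k-1}$, with underlying set $A$, the point $X_k$ has law $f_A(x)^2/s_A$ on $V\setminus A$. The entropy of this law is at least $-\log(\max f_A^2/s_A)$. The probability of the set $A$, multiplied by $k\,\nu(N=k)$, equals
\[ a_A:=\sum_{x\notin A}\nu(A+x)=\lambda w(A)s_A . \]
So the second term in \eqref{eq:entsplit} is at most $\sum_Aa_A\log b_A$, where $b_A=n\max f_A^2/s_A$ and the sum is over $A$ with $s_A>0$.

Some $x\notin A$ has $f_A(x)^2\le s_A/(n-|A|)$, and $n/(n-|A|)\le|A|+1$. Thus \eqref{eq:res} gives
\[ b_A\le2(|A|+1)+2H\cD(f_A)/s_A . \]
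Now $\sum_Aa_A=\nu(N)\ge1$ and $\sum_Aa_A(|A|+1)=\nu(N^2)$. It follows that
\[ \sum_Aa_Ab_A\le2\nu(N^2)+2H\cS(f)\le CJ. \]
By Jensen's inequality,
\[ \sum_Aa_A\log b_A\le\nu(N)\log(CJ)\le CJ^{1/2}\log(CJ)\le CJ^{2/3}.\qedhere \]
\end{proof}

\subsection{Proof of Proposition \ref{prop:heat}}

The gap estimate follows from Lemmas \ref{lem:compare} and \ref{lem:poincare}.

If $f>0$ and $\mu(f^2)=1$, Jensen's inequality under $f^2\mu$ gives $-2\log\mu(f)\le\mu(f^2\log f^2)$. Apply this to $f=h^A_t/\|h_t^A\|_2$, and put $y(t)=\log\|h_t^A\|_2^2$. Then $y'(t)=-2\cE(f)$, so Lemmas \ref{lem:compare} and \ref{lem:entropy} yield
\[ y\le C_0(1-2T_0y')^{2/3} \]
for some $C_0=C_0(c)$. Let $v=y/C_0$. As long as $v\ge2$ we have $v'\le-v^{3/2}/(4C_0T_0)$, that is, $(v^{-1/2})'\ge1/(8C_0T_0)$. Since $v$ is nonincreasing,
\[ v(t)\le\max\{2,(8C_0T_0/t)^2\}. \]
Reversibility gives $h^A_{2t}(B)=\mu(h^A_th^B_t)\le\|h_t^A\|_2\|h_t^B\|_2$, which proves the bound on $\|h^A_t\|_\infty$. The first inequality in the proposition holds for any probability density. \qed

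\subsection{Returning to Discrete Time}

\begin{lemma}\label{lem:discrete}
For $m\ge1$ and $A\in\Omega$,
\[ \Big\|\frac{P^m(A,\cdot)}\mu-1\Big\|_2\le\|h^A_{m/n}-1\|_2,\qquad\Big\|\frac{P^m(A,\cdot)}\mu-h^A_{m/n}\Big\|_2\le\frac Cm\|h^A_{m/(2n)}\|_2 . \]
\end{lemma}

\begin{proof}
The update at a given vertex is an orthogonal projection in $L^2(\mu)$. Hence the eigenvalues of $P$ have the form $1-x$ with $x\in[0,1]$. For such $x$,
\[ 0\le e^{-mx}-(1-x)^m\le\tfrac12mx^2e^{-(m-1)x}\le Cm^{-1}e^{-mx/2}. \]
Both claims follow by expanding in eigenfunctions.
\end{proof}

\section{Mixing at Low Density: The Two-Particle Problem}\label{sec:two}

In this section $G$ is vertex-transitive and $n$ is large in terms of $c$ and $\Delta$.

Let $\cU$ be the family of three-point subsets of $V$ that contain an edge. A pair of particles changes by growing into some $U\in\cU$ and then losing a uniformly chosen point of $U^*$. This suggests the following form on functions of two-point sets. With $\hat\sigma(U)=|U^*|^{-1}\sum_{z\in U^*}\sigma(U-z)$, put
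\begin{align}
\cQ(\sigma,\sigma')&=\sum_{U\in\cU}\frac1{|U^*|}\sum_{\{z,z'\}\subset U^*}\big(\sigma(U-z)-\sigma(U-z')\big)\big(\sigma'(U-z)-\sigma'(U-z')\big)\notag\\
&=\sum_{U\in\cU}\sum_{z\in U^*}\big(\sigma(U-z)-\hat\sigma(U)\big)\,\sigma'(U-z).\label{eq:Q}
\end{align}

\begin{defn}[Two-Particle Constant]\label{def:gamma}
Let $\gamma$ be the minimum of $\cQ(\sigma)/\binom n2$ over functions $\sigma$ that vanish on $E$ and have average $1$ over all two-point sets. Set $T=1/(p\gamma)$.
\end{defn}

\begin{prop}[The Time Scale]\label{prop:two}
\textup{(a)} $1/(CH)\le\gamma\le C/H$. In particular $T\asymp T_0$.

\textup{(b)} The spectral gap of $\cL$ is at most $C/T$.

\textup{(c)} On $\Z_L^d$, we have $n\gamma\sim4\pi/\log n$ if $d=2$, and $n\gamma\to\kappa_d$ if $d\ge3$. For $d=1$, $H\asymp n^2$.
\end{prop}

\subsection{The Minimizer}

Write $\sigma(x,y)=\sigma(\{x,y\})$ and $\sigma(x,x)=0$, and let $\cX(\sigma)=\sum_y\cD(\sigma(\cdot,y))$. If $\sigma$ vanishes on $E$, then
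\begin{equation}\label{eq:QX}
2\cQ(\sigma)\le\cX(\sigma)\le3\cQ(\sigma).
\end{equation}
To see this, group the nonzero terms $(\sigma(x,y)-\sigma(z,y))^2$ of $\cX$ according to the triple $U=\{x,y,z\}$. A triple with one edge contributes twice as much to $\cX$ as to $\cQ$. A triple with two edges contributes three times as much. A triangle contributes to neither.

By \eqref{eq:QX}, $\cQ$ is positive definite on functions vanishing on $E$. The minimizer in Definition \ref{def:gamma} is therefore unique, and we call it $\rho$. It is invariant under the automorphisms of $G$. It is nonnegative, since otherwise a multiple of $|\rho|$ would do better. The Euler--Lagrange equation reads
\begin{equation}\label{eq:EL}
\cQ(\rho,\sigma)=\gamma\sum_e\sigma(e)\qquad\text{whenever $\sigma$ vanishes on $E$},
\end{equation}
where $e$ runs over two-point sets.

For $e\in E$ we have $\cQ(\rho,\mathbf 1_e)\le0$, because $\rho\ge0=\rho(e)$. Also $\cQ(\rho,1)=0$. Consequently, for \emph{every} $\sigma$,
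\begin{equation}\label{eq:flux}
\cQ(\rho,\sigma)=\gamma\Big(\binom n2-|E|\Big)\big(\E\,\sigma(\mathbf e)-\E\,\sigma(\mathbf e')\big).
\end{equation}
Here $\mathbf e$ is a uniform non-adjacent pair, and $\mathbf e'$ is a random edge with law proportional to $-\cQ(\rho,\mathbf 1_e)$. This law is invariant under automorphisms.

\subsection{Proof of Proposition \ref{prop:two}}

(a) By the Cauchy--Schwarz inequality, \eqref{eq:res} and \eqref{eq:QX},
\[ n(n-1)\le\sum_{x,y}\rho(x,y)^2\le H\cX(\rho)\le3H\gamma\binom n2. \]
This is the lower bound.

For the upper bound let $\Gamma$ be the pseudo-inverse of $\Lambda$. By transitivity its diagonal is a constant $\Gamma_0$, and $R(x,y)=2(\Gamma_0-\Gamma(x,y))$. Thus $R(\cdot,y)$ has average $2\Gamma_0$, and $\cD(R(\cdot,y))=4\Gamma_0$. The triangle inequality for $R$ then gives
\begin{equation}\label{eq:RG}
2\Gamma_0\le R_*\le4\Gamma_0 .
\end{equation}
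Let $\sigma=R$ on non-adjacent pairs and $\sigma=0$ on $E$. Recall that $R\le1$ on $E$ and $R_*\ge1/\Delta$. Hence
\[ \cX(\sigma)\le n(8\Gamma_0+2\Delta^2)\le CnR_*, \]
while the average of $\sigma$ is at least $2\Gamma_0-\Delta/(n-1)\ge R_*/4$. After normalizing $\sigma$, we find $\gamma\le C/(nR_*)$.

(b) Consider
\begin{equation}\label{eq:shapira}
f(A)=\max_{x,y\in A}\rho(x,y).
\end{equation}
This function is $0$ on $\{N=1\}$ and has mean $1$ on $\{N=2\}$. So $\Var_\mu(f)\ge\mu(N=1)\mu(N=2)\ge1/C$. If $x,z\in B$ and $x\sim z$, then
\[ 0\le\nabla_zf(B)\le\max_{y\in B}|\rho(z,y)-\rho(x,y)|, \]
and the terms with $y\in\{x,z\}$ vanish. Three given vertices are all occupied with $\mu$-probability at most $Cn^{-3}$. Therefore $\cE(f)\le Cn^{-3}\cX(\rho)\le C\gamma/n\le C/T$.

(c) Write $\Gamma(u)=\Gamma(0,u)$ and $|u|$ for the graph distance to $0$. We use the standard consequences of the Fourier formula
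\[ \Gamma(u)=\frac1n\sum_{\xi\in\Z_L^d\setminus\{0\}}\frac{\cos(2\pi\,\xi\cdot u/L)}{\sum_i2(1-\cos(2\pi\xi_i/L))}. \]
Namely, $\Gamma_0\asymp n$ for $d=1$ and $\Gamma_0\sim(\log n)/(4\pi)$ for $d=2$. For $d\ge3$, $\Gamma(u)$ converges for each $u$ to the Green function $\Gamma_\infty(u)$ of $\Z^d$. The claim for $d=1$ now follows from \eqref{eq:RG}.

Let $d\ge2$. By invariance, $\rho(x,y)=v(x-y)$ for an even function $v\ge0$. It vanishes on $\{|u|\le1\}$ and has sum $n-1$. Apply \eqref{eq:EL} to the indicator of a non-adjacent pair $\{x,y\}$, using \eqref{eq:Q}. A vertex $z$ adjacent to $x$ but not to $y$ contributes $\frac12(\rho(x,y)-\rho(z,y))$, and symmetrically with $x$ and $y$ exchanged. A common neighbour contributes $\frac23\rho(x,y)$. Thus
\begin{equation}\label{eq:v}
\sum_{u'\sim u}a(u,u')\big(v(u)-v(u')\big)=\gamma\qquad(|u|\ge2),
\end{equation}
where $a(u,u')=2/3$ if $\{|u|,|u'|\}=\{1,2\}$ and $a(u,u')=1$ otherwise. Summing over $u$ gives
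\begin{equation}\label{eq:current}
\frac23\sum_{|u'|=1}\ \sum_{u\sim u',\,|u|=2}v(u)=\gamma(n-2d-1).
\end{equation}
In particular $v\le Cn\gamma$ on $\{|u|\le2\}$. It follows that $\Lambda v=\gamma-\zeta$, where $\zeta$ is supported on $\{|u|\le2\}$, $|\zeta|\le Cn\gamma$ and $\sum_u\zeta(u)=n\gamma$. Inverting $\Lambda$,
\begin{equation}\label{eq:conv}
v=1-\frac1n-\Gamma*\zeta .
\end{equation}

For $|u|\le2$ we have $|\Gamma(u)-\Gamma_0|=R(0,u)/2\le1$. Evaluating \eqref{eq:conv} at $0$ gives $1-1/n=n\gamma(\Gamma_0+O(1))$, which settles $d=2$.

For $d\ge3$, part (a) shows that $n\gamma$ is bounded. Take any subsequence along which $\zeta$ converges, say to $\zeta_\infty$. Then $1-v\to\phi:=\Gamma_\infty*\zeta_\infty$ pointwise. The function $\phi$ equals $1$ on $\{|u|\le1\}$ and tends to $0$ at infinity. By \eqref{eq:v} it is harmonic elsewhere for the conductances $a$. So $\phi$ is the equilibrium potential of $\{|u|\le1\}$, and the current it sends out of this set is $\kappa_d$. By \eqref{eq:current}, $n\gamma\to\kappa_d$. \qed

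\section{Mixing at Low Density: The Limit of the Number of Particles}\label{sec:limit}

In this section we work with a sequence of graphs as in Theorem \ref{thm:profile}. By Proposition \ref{prop:two}(a), $\gamma\to0$ and $\gamma/\omega\to0$. Note also that the law of $N$ under $\mu$ converges to $\varpi$. We prove:

\begin{prop}[Evolution of Bounded Densities]\label{prop:limit}
For each graph let $h_0$ be a probability density with respect to $\mu$, with $\|h_0\|_\infty\le M$ for a fixed $M$. Suppose that the law of $N$ under $h_0\mu$ converges to $\nu_0$. Let $h_t=e^{tT\cL}h_0$. Then for each $t>0$ the law of $N$ under $h_t\mu$ converges to $\nu_0K_t$, and
\[ \|h_t\mu-\mu\|_{\TV}\to\|\nu_0K_t-\varpi\|_{\TV}. \]
\end{prop}

The main work is the following construction. Write $\bar h(k)=\mu(h\mid N=k)$.

\begin{prop}[Test Functions]\label{prop:test}
Fix $k\ge2$. There are functions $f:\Omega\to[0,1]$ and numbers $\varepsilon_n\to0$ such that $\|f-\mathbf 1_{N\ge k}\|_1\le\varepsilon_n$ and, for all $h:\Omega\to\R$,
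\[ \Big|T\cE(f,h)-\binom k2\mu(N=k)\big(\bar h(k)-\bar h(k-1)\big)\Big|\le\varepsilon_n\Big(\|h\|_\infty+\sqrt{T\cE(h)}\Big). \]
\end{prop}

\subsection{Construction of the Test Function}

We first truncate $\rho$. The product walk on $V^2$ has spectral gap $\omega$, and $\rho$ has average $1-1/n$ on $V^2$. With \eqref{eq:QX}, this gives
\[ \eta:=n^{-2}\sum_{x,y}(\rho(x,y)-1)^2\le3\gamma/\omega+n^{-2}\to0 . \]
Let $\delta=\eta^{1/3}$ and
\[ r=\min\{1,\rho/(1-\delta)\}. \]
Call $x$ and $y$ \emph{close} if $r(x,y)<1$. Equal or adjacent vertices are close. By Chebyshev's inequality and transitivity, each vertex is close to at most $\delta n$ vertices.

The function $\psi=(\rho-1+\delta)_+$ vanishes on $E$ and is a nondecreasing $1$-Lipschitz function of $\rho$. By \eqref{eq:EL},
\[ \cQ(\psi)\le\cQ(\rho,\psi)=\gamma\sum_e\psi(e)\le\gamma n^2(\sqrt\eta+\delta). \]
Since $r-\rho=(\delta\rho-\psi)/(1-\delta)$, we conclude that $\cQ(r-\rho)=o(\gamma n^2)$. For $U\in\cU$ let
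\[ \osc_\sigma(U)=\max_{z,z'\in U^*}|\sigma(U-z)-\sigma(U-z')|. \]
Then $\sum_U\osc_\sigma(U)^2\le3\cQ(\sigma)$, so
\begin{equation}\label{eq:osc}
\sum_{U\in\cU}\osc_r(U)^2\le C\gamma n^2,\qquad\sum_{U\in\cU}\osc_{r-\rho}(U)^2=o(\gamma n^2).
\end{equation}

Now define
\begin{equation}\label{eq:F}
F(A)=\max_{A'\subset A,\ |A'|=k}\ \ \min_{x,y\in A',\ x\ne y}r(x,y),
\end{equation}
with $F(A)=0$ if $|A|<k$. Define $f$ by induction on $|B|$:
\[ f(B)=F(B)\quad\text{if }B^*=\emptyset,\qquad\qquad f(B)=\frac1{|B^*|}\sum_{z\in B^*}f(B-z)\quad\text{otherwise}. \]
Then $0\le f\le1$. If no two distinct points of $B$ are close, then $f(B)=\mathbf 1_{|B|\ge k}$. Hence $\|f-\mathbf 1_{N\ge k}\|_1\le C\delta$.

Let $\Psi(B)$ be the maximum of $\osc_r(U)$ over $U\in\cU$ with $U\subset B$, or $0$ if there is no such $U$.

\begin{lemma}[Gradient Bound]\label{lem:grad}
If $z\in B^*$, then $|\nabla_zf(B)|\le|B|\Psi(B)$.
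\end{lemma}

\begin{proof}
We claim that $0\le F(B)-F(B-z)\le\Psi(B)$. The lower bound is clear, and we may assume $|B|\ge k$. Let $x\in B$ be a neighbour of $z$, and let $A'$ attain the maximum in $F(B)$. If $z\notin A'$, then $F(B-z)=F(B)$. If $x,z\in A'$, then $F(B)=0$. In the remaining case, replace $z$ by $x$ in $A'$. This changes each value $r(z,y)$ by at most $\osc_r(\{x,y,z\})\le\Psi(B)$, and the claim follows.

Since $\Psi$ is increasing in $B$, induction on $|B|$ shows that $f(B)$ and all the values $f(B-z)$, $z\in B^*$, lie in $[F(B)-|B|\Psi(B),\,F(B)]$.
\end{proof}

\subsection{Proof of Proposition \ref{prop:test}}

Call a quantity \emph{negligible} if it is $o(1)(\|h\|_\infty+\sqrt{T\cE(h)})$, uniformly in $h$. Say that a set $W$ is \emph{scattered from} $U$ if no point of $W$ is close to a point of $U$ or to another point of $W$. Say that $B$ is \emph{simple} if $B=U\cup W$, where $U\in\cU$, $\osc_r(U)>0$ and $W$ is scattered from $U$.

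When $\osc_r(U)>0$, every point of $U$ is close to another point of $U$. So for a simple set $B$, the triple $U$ consists exactly of the points of $B$ that are close to another point of $B$. In particular the decomposition is unique. We split the sum \eqref{eq:form} according to whether $B$ is simple.

\smallskip
\emph{Non-simple sets.} If $B$ is not simple, then
\[ \Psi(B)^2\le\sum_{U\in\cU,\ U\subset B}\osc_r(U)^2\,\mathbf 1\{B\setminus U\text{ is not scattered from }U\}. \]
Under $\mu$, the event $U\subset B$ has probability at most $Cn^{-3}$. Given this event, the other vertices are occupied independently with probability $p$. So $B\setminus U$ fails to be scattered from $U$ with conditional probability at most $C\delta$, and $|B|^6$ has bounded conditional mean. By Lemma \ref{lem:grad}, the Cauchy--Schwarz inequality and \eqref{eq:osc},
\[ T\sum_{B\text{ not simple}}\mu(B)\sum_{z\in B^*}(\nabla_zf(B))^2\le C\,\frac n\gamma\cdot\gamma n^2\cdot n^{-3}\sqrt\delta\to0 . \]
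By Cauchy--Schwarz again, these sets make a negligible contribution to $T\cE(f,h)$.

\smallskip
\emph{Simple sets.} Let $B=U\cup W$ be simple, so that $B^*=U^*$. Consider the sets $W\cup A$ with $\emptyset\ne A\subset U$.
\begin{itemize}
\item If $|W|\ge k-1$, then $F=f=1$ on all of them.
\item If $|W|\le k-3$, then $F=f=0$ on all of them, because a $k$-point subset would have to contain $U$, and hence an edge.
\item If $|W|=k-2$, then $f(W\cup A)$ equals $0$ for $|A|=1$, equals $r(A)$ for $|A|=2$, and equals $\hat r(U)$ for $A=U$.
\end{itemize}
Only the last case contributes. For any $U\in\cU$ and any $(k-2)$-point set $W$, not necessarily disjoint from $U$, put
\[ q_\sigma(U,W)=\sum_{z\in U^*}\big(\hat\sigma(U)-\sigma(U-z)\big)\big(h(W\cup U)-h(W\cup(U-z))\big). \]
This is zero when $\osc_\sigma(U)=0$. The contribution of the simple sets to $T\cE(f,h)$ is therefore
\begin{equation}\label{eq:simple}
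b\sum_{(U,W):\ W\text{ scattered from }U}q_r(U,W),\qquad\text{where }\ b=\frac{T(1-p)\lambda^{k+1}}Z=\frac{\lambda^k}{\gamma Z}\le\frac C{\gamma n^k}.
\end{equation}

\smallskip
\emph{Removing the restriction and the truncation.} The increment of $h$ in $q_\sigma(U,W)$ is zero if $z\in W$. Otherwise it equals $\nabla_zh(B)$, with $B=U\cup W$ and $z\in B^*$. As $|B|\le k+1$ and $\lambda\le1$, we have $b\le T(1-p)\mu(B)$, and each $B$ arises from at most $C$ pairs $(U,W)$. So for any collection $\mathcal J$ of pairs,
\[ b\sum_{(U,W)\in\mathcal J}|q_\sigma(U,W)|\le C\Big(b\sum_{(U,W)\in\mathcal J}\osc_\sigma(U)^2\Big)^{1/2}\sqrt{T\cE(h)} . \]
There are at most $n^{k-2}$ sets $W$, and for each $U$ at most $C\delta n^{k-2}$ of them are not scattered from $U$. By \eqref{eq:osc}, we may extend the sum in \eqref{eq:simple} to all pairs and then replace $r$ by $\rho$, at negligible cost.

By \eqref{eq:Q}, $\sum_Uq_\rho(U,W)=\cQ(\rho,h(W\cup\cdot))$. Apply \eqref{eq:flux}, and let $\mathbf W$ be a uniform $(k-2)$-point set independent of $\mathbf e$ and $\mathbf e'$. Up to a negligible error, $T\cE(f,h)$ equals
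\begin{equation}\label{eq:averages}
\frac{\lambda^k}Z\Big(\binom n2-|E|\Big)\binom n{k-2}\Big(\E\,h(\mathbf W\cup\mathbf e)-\E\,h(\mathbf W\cup\mathbf e')\Big).
\end{equation}

\smallskip
\emph{Identifying the averages.} The prefactor in \eqref{eq:averages} is $\binom k2\mu(N=k)+O(1/n)$. The law of $\mathbf W\cup\mathbf e$ is within $C/n$ of the uniform law on $k$-point sets in total variation. So the first expectation is $\bar h(k)$, up to a negligible error.

Write $\mathbf e'=\{\mathbf x,\mathbf z\}$, with the endpoints in uniformly random order. By invariance and transitivity, $\mathbf x$ is uniform on $V$. Hence $\E\,h(\mathbf W+\mathbf x)$ is $\bar h(k-1)$, up to a negligible error. Outside an event of probability $C/n$, the sets $\mathbf W$ and $\mathbf e'$ are disjoint, and then
\[ h(\mathbf W\cup\mathbf e')-h(\mathbf W+\mathbf x)=\nabla_{\mathbf z}h(\mathbf B),\qquad\mathbf B=\mathbf W\cup\mathbf e',\quad|\mathbf B|=k . \]
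Each such value $(B,z)$ of $(\mathbf B,\mathbf z)$ has $z\in B^*$ and has probability at most $Cn^{1-k}\le Cn\mu(B)$. The mean square of this increment, restricted to the event of disjointness, is therefore at most $Cn\cE(h)\le C\gamma\,T\cE(h)$. Since $\gamma\to0$, the second expectation in \eqref{eq:averages} is $\bar h(k-1)$, up to a negligible error. \qed

\subsection{Proof of Proposition \ref{prop:limit}}

We have $\|h_t\|_\infty\le M$ and, by the spectral theorem, $T\cE(h_t)\le\|h_0\|_2^2/t\le M/t$. Let $\nu^n_t$ be the law of $N$ under $h_t\mu$, so that $\nu^n_t(k)=\mu(N=k)\bar h_t(k)\le M\mu(N=k)$.

Fix $k\ge2$ and let $f$ be as in Proposition \ref{prop:test}. Integrate the identity $\frac d{dt}\mu(fh_t)=-T\cE(f,h_t)$. Since $s^{-1/2}$ is integrable at $0$ and $\mu(N=k)/\mu(N=k-1)\to c/k$, we get
\[ \nu^n_t([k,\infty))=\nu^n_0([k,\infty))+\int_0^t\Big(\frac{c(k-1)}2\,\nu^n_s(k-1)-\binom k2\nu^n_s(k)\Big)ds+o(1), \]
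uniformly for bounded $t$. The integrands are bounded. By the Arzel\`a--Ascoli theorem and a diagonal argument, every subsequence has a further subsequence along which $\nu^n_t(k)$ converges for each $k$, locally uniformly in $t$. The limit $\nu_t$ is a probability measure with $\nu_t\le M\varpi$, and it solves the forward equation of \eqref{eq:bd}.

Fix $j$ and $t$. By the forward equation for $\nu$ and the backward equation for $K$, the function $s\mapsto\sum_k\nu_s(k)K_{t-s}(k,j)$ has derivative zero. Termwise differentiation and rearrangement are justified because the rates are $O(k^2)$ and $\sum_kk^2\varpi(k)<\infty$. Thus $\nu_t=\nu_0K_t$, which proves the first claim.

For the second claim we use the theorem of Caputo, Liggett and Richthammer \cite{CLR}. It implies that, for $1\le k<n$, the $k$-particle exclusion process on $G$, with rate $1$ on each edge, has spectral gap $\omega$. That is,
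\[ \Var_\mu(h\mid N=k)\le\frac1{\omega\binom nk}\sum_{|A|=k-1}\ \sum_{\{x,y\}\in E:\ x,y\notin A}\big(h(A+x)-h(A+y)\big)^2 . \]
Multiply by $\mu(N=k)$, sum over $k$, and apply Lemma \ref{lem:compare}:
\[ \|h_t-\bar h_t(N)\|_2^2\le\frac{\cS(h_t)}\omega\le\frac{4\Delta\gamma}\omega\,T\cE(h_t)\to0 . \]
Finally, $\frac12\|\bar h_t(N)-1\|_1$ is the total variation distance between $\nu_t^n$ and the law of $N$ under $\mu$. It converges to $\|\nu_0K_t-\varpi\|_{\TV}$. \qed

\section{Proofs of Theorems \ref{thm:torus}--\ref{thm:profile}}\label{sec:proofs}

\begin{proof}[Proof of Theorem \ref{thm:general}]
By Proposition \ref{prop:heat}, for $t\ge T_0$,
\[ \|h_t^A-1\|_2\le C e^{-(t-T_0)/(4T_0)}, \]
with $C=C(c)$. By reversibility and Lemma \ref{lem:discrete},
\[ \max_{A,B}\Big|\frac{P^{2m}(A,B)}{\mu(B)}-1\Big|\le\max_A\|h^A_{m/n}-1\|_2^2 . \]
Hence $\tau_\infty\le CnT_0=C\Delta n^2H/c$. For transitive $G$, Proposition \ref{prop:two}(a) and (b) give $\trel\ge nT/C\ge n^2H/C$. The standard inequality $\tmix\ge(\trel-1)\log2$ \cite[Section 12.2]{LPW} completes the proof.
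\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:profile}]
Note that $S_n=nT$. Let $e_n(t)=\max_A\frac12\|h^A_{tT}-1\|_1$. Since $T\asymp T_0$, Proposition \ref{prop:heat} provides, for each $s>0$, a constant $M(s)$ independent of $n$ such that
\begin{equation}\label{eq:M}
\|h^A_{tT}\|_\infty\le M(s)\qquad\text{for all }A\in\Omega\text{ and }t\ge s .
\end{equation}
The spectral theorem gives $\|\partial_th^A_{tT}\|_2\le(2/t)\|h^A_{tT/2}\|_2$. So the functions $e_n$ are Lipschitz on each half-line $[s,\infty)$, uniformly in $n$.

\smallskip
\emph{Convergence.} Apply Proposition \ref{prop:limit} with $h_0=\mathbf 1_{N=k}/\mu(N=k)$. By convexity, $\liminf e_n(t)\ge\|K_t(k,\cdot)-\varpi\|_{\TV}$ for every $k$. Therefore $\liminf e_n(t)\ge\Phi_c(t)$.

Conversely, let $A_n$ attain the maximum in $e_n(t+s)$ and take $h_0=h^{A_n}_{sT}$. By \eqref{eq:M}, these densities are bounded and the corresponding laws of $N$ are tight. Proposition \ref{prop:limit}, applied along subsequences, gives $\limsup e_n(t+s)\le\Phi_c(t)$. Letting $s\to0$ and using the Lipschitz bound, we obtain $\limsup e_n(t)\le\Phi_c(t)$.

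Thus $e_n\to\Phi_c$ locally uniformly on $(0,\infty)$, and $\Phi_c$ is continuous. The second inequality of Lemma \ref{lem:discrete}, together with \eqref{eq:M}, now gives $\dd(\lfloor tS_n\rfloor)\to\Phi_c(t)$.

\smallskip
\emph{The relaxation time.} Let $\alpha^{(n)}=S_n/\trel$ be the spectral gap of $T\cL$. By Propositions \ref{prop:heat} and \ref{prop:two}, it is bounded away from $0$ and $\infty$. Proposition \ref{prop:limit} and \eqref{eq:M} also show that
\begin{equation}\label{eq:KM}
K_s(k,\cdot)\le M(s)\,\varpi\qquad\text{for all }k\ge1\text{ and }s>0.
\end{equation}
For $t\ge1$ we then have
\[ \tfrac12e^{-\alpha^{(n)}t}\le e_n(t)\le Ce^{-\alpha^{(n)}(t-1)},\qquad\tfrac12e^{-\alpha_ct}\le\Phi_c(t)\le Ce^{-\alpha_c(t-1)} . \]
The upper bounds follow from \eqref{eq:M} and \eqref{eq:KM} at time $1$. The lower bounds hold because the $L^2$ operator norm of a self-adjoint kernel is at most its $L^\infty$ operator norm. Every limit point of $\alpha^{(n)}$ must therefore equal $-\lim_{t\to\infty}t^{-1}\log\Phi_c(t)=\alpha_c$. It also follows that $\Phi_c>0$ and $\Phi_c(t)\to0$ as $t\to\infty$.

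\smallskip
\emph{Inverting the profile.} For each $k$ we have $\liminf_{t\to0}\Phi_c(t)\ge1-\varpi(k)$, so $\Phi_c(0+)=1$. By \eqref{eq:KM}, the measures $K_s(k,\cdot)$, $k\ge1$, are tight. Hence $\beta:=\inf_kK_{2s}(k,1)>0$. Doeblin's argument gives
\[ \Phi_c(t+2s)\le(1-\beta)\Phi_c(t)<\Phi_c(t). \]
So $\Phi_c$ is a continuous, strictly decreasing bijection onto $(0,1)$. As $\dd$ is nonincreasing, $\tau(\epsilon)/S_n\to\Phi_c^{-1}(\epsilon)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:torus}]
On $\Z_L^d$ we have $\omega\asymp L^{-2}$. By Proposition \ref{prop:two}, $H$ has order $n^2$ for $d=1$, order $n\log n$ for $d=2$, and order $n$ for $d\ge3$. Theorem \ref{thm:general} gives all the statements about orders of magnitude. For $d\ge2$ we have $\omega H\to\infty$, so Theorem \ref{thm:profile} applies. By Proposition \ref{prop:two}(c), its time scale $n^2/(c\gamma)$ is asymptotic to the stated $S_n$. Since $\dd$ is monotone and $\Phi_c$ is continuous, \eqref{eq:main} follows.
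\end{proof}

\end{document}
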